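\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathrm{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pfr}{\mathfrak{Y}}
\newcommand{\Gfr}{\mathscr{G}}
\newcommand{\Ufr}{\mathscr{U}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A median inequality for Casimir numbers, and the topological expansion of the $\U(N)$ partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
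\maketitle

\begin{abstract}
We give a short proof of a theorem of Lemoine and Ma\"ida: the partition function of the Gaussian measure on the dual of $\U(N)$ has an asymptotic expansion in powers of $1/N^2$, whose coefficients are given by Hurwitz numbers of the torus. Comparing the coordinates of a highest weight with their median shows that its Casimir number is at least half of its limiting energy. Taylor's formula then applies to each term of the partition function with a summable error, and no deviation inequality or truncation is needed. The resulting bound is explicit and holds for every $N$ and at every order.
\end{abstract}

\section{Introduction}

Sums over the irreducible representations of a large unitary group are a meeting point of random partitions, gauge theory and enumerative geometry. Gross and Taylor \cite{GT,GT2} expanded such sums as formal series in $1/N$ and recognised in the coefficients the numbers of ramified coverings of a surface. For the torus, Lemoine and Ma\"ida \cite{LM} proved that the formal series is a true asymptotic expansion. Our purpose is to give a simpler proof of their theorem.

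Let $\widehat{\U}(N)$ be the set of highest weights $\lambda=(\lambda_1\geq\cdots\geq\lambda_N)\in\Z^N$. Throughout the paper, $t>0$ is arbitrary and $q=e^{-t/2}$. The \emph{Casimir number} and the \emph{partition function} are
\[
c_2(\lambda)=\frac1N\sum_{i=1}^N\lambda_i(\lambda_i+N+1-2i),\qquad
Z_N(q)=\sum_{\lambda\in\widehat{\U}(N)}q^{c_2(\lambda)},
\]
and the Gaussian measure $\Gfr_N(q)$ gives the mass $q^{c_2(\lambda)}/Z_N(q)$ to $\lambda$.

\subsection{Highest weights and random partitions}

Let $\Pfr$ be the set of integer partitions, the empty one included. For $\alpha\in\Pfr$, we write $|\alpha|$ for its size, $\ell(\alpha)$ for its length and $\alpha'$ for its conjugate. Its \emph{total content} $K(\alpha)$ is the sum of $j-i$ over the boxes $(i,j)$, $1\leq j\leq\alpha_i$, of its Young diagram. In particular $K(\alpha')=-K(\alpha)$.

As in \cite{Lem,LM}, we cut a highest weight at its middle index $h=\lfloor(N+1)/2\rfloor$. We set $\Phi_N(\lambda)=(\alpha,\beta,n)$, where
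\[
n=\lambda_h,\qquad \alpha=(\lambda_1-n,\ldots,\lambda_{h-1}-n),\qquad \beta=(n-\lambda_N,\ldots,n-\lambda_{h+1}),
\]
zero parts being discarded. The triple belongs to $X=\Pfr^2\times\Z$, on which we define an \emph{energy} and an \emph{interaction}:
\[
E=|\alpha|+|\beta|+n^2,\qquad F=K(\alpha)+K(\beta)+n(|\alpha|-|\beta|).
\]
Put $\theta(s)=\sum_{n\in\Z}s^{n^2}$ and $\phi(s)=\prod_{j\geq1}(1-s^j)$. By Euler's formula $\sum_{\alpha}s^{|\alpha|}=1/\phi(s)$,
\begin{equation}\label{eq:euler}
Z_\infty(s):=\sum_X s^{E}=\frac{\theta(s)}{\phi(s)^2}<\infty,\qquad\forall s\in(0,1).
\end{equation}
Under the probability measure $q^E/Z_\infty(q)$, the variables $\alpha,\beta,n$ are independent. The integer $n$ has law $\Gfr_1(q)$, and both partitions have the \emph{$q$-uniform} law $\Ufr(q)$, with weights $\phi(q)q^{|\alpha|}$. This product measure is the limit of the model \cite[Theorem 1.1]{LM}, a fact that we recover along the way with a rate.

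\begin{theorem}\label{thm:cv}
For any $q\in(0,1)$, the total variation distance between $(\Phi_N)_*\Gfr_N(q)$ and $\Ufr(q)^{\otimes2}\otimes\Gfr_1(q)$ is $O(1/N)$.
\end{theorem}

\subsection{Expansion of the partition function}

The main theorem is the following. It is \cite[Theorems 1.2 and 4.5]{LM}, with an explicit bound in place of the remainder $O(N^{-2p-2})$.

\begin{theorem}\label{thm:main}
Let $t>0$ and $q=e^{-t/2}$. For all integers $N\geq1$ and $p\geq0$,
\begin{equation}\label{eq:main}
\left|Z_N(q)-\sum_{k=0}^p\frac{a_{2k}(t)}{N^{2k}}\right|\leq (2p+2)!\left(\frac{64}{tN}\right)^{2p+2}Z_\infty(q^{1/8}),
\end{equation}
where, for independent $\alpha,\beta\sim\Ufr(q)$ and $n\sim\Gfr_1(q)$,
\begin{equation}\label{eq:coef}
a_k(t)=\frac{(-t)^k}{k!}\sum_X F^kq^E=\frac{(-t)^k\,\theta(q)}{k!\,\phi(q)^2}\,\E\big[F(\alpha,\beta,n)^k\big].
\end{equation}
\end{theorem}

The sum $Z_N(q)$ is also the partition function of the $\U(N)$ Yang--Mills theory on a torus of area $t$. The expression of the coefficients in terms of ramified coverings of this torus \cite[Theorem 6.3]{LM} follows from \eqref{eq:coef}, and is given in Theorem \ref{thm:top}.

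\subsection{On earlier proofs}

The description of highest weights by pairs of partitions is classical, see \cite{Koi,GT}. Lemoine \cite{Lem} used it to find the limit of $Z_N(q)$, by means of the identity $c_2=E+2F/N$ and the bound $c_2\geq\frac12(|\alpha|+|\beta|)$. The identity suggests expanding $e^{-tF/N}$ in each term of the sum. There are two obstacles: $F$ is unbounded below, and the range of $\Phi_N$ depends on $N$.

Lemoine and Ma\"ida start from their domination lemma \cite[Lemma 4.1]{LM},
\begin{equation}\label{eq:old}
c_2(\lambda)\geq\frac12(|\alpha|+|\beta|)+\left(n+\frac{|\alpha|-|\beta|}{N}\right)^2.
\end{equation}
They overcome the first obstacle with H\"older's inequality, a variant of \eqref{eq:old} and a uniform bound on shifted theta series. For the second, they use the Cauchy--Schwarz inequality and a deviation inequality for $\Ufr(q)$, which rests on an estimate for the number of partitions of given size and length. The method was extended to the other classical groups in \cite{LM2}. The shortest earlier proof that we know is that of Lemoine \cite[Section 2]{Lem26}, who treats more generally a Jack deformation of $Z_N(q)$. It takes \eqref{eq:old} as an input, restricts the sum to $|\alpha|+|\beta|\leq N^{1/4}$ by a first tail estimate, controls $F/N$ on that set by Young's inequality, and lifts the restriction by a second tail estimate.

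We keep from these works the coordinates $\Phi_N$, the identity for $c_2$, and the use of Taylor's formula and of conjugation. We replace \eqref{eq:old}, and all the estimates just listed, by
\begin{equation}\label{eq:new}
c_2(\lambda)\geq\tfrac12E(\Phi_N(\lambda)),
\end{equation}
which holds because $n$ is a median of $\lambda_1,\ldots,\lambda_N$. The point is the term $n^2/2$, which yields a summable majorant $q^{E/2}$ independent of $N$. By contrast, the right-hand side of \eqref{eq:old} is not bounded below by any positive multiple of $E$: take $\alpha=(Nr)$, $\beta=\varnothing$, $n=-r$ and let $r\to\infty$. With \eqref{eq:new}, the expansion becomes a single pointwise inequality on $X$, and it only remains to sum it.

\subsection{Organisation of the paper}

Section \ref{sec:casimir} contains the identity for $c_2$ and the inequality \eqref{eq:new}. Section \ref{sec:proofs} deduces Theorems \ref{thm:cv} and \ref{thm:main}. These two sections use no outside result other than the formulas of Euler and Taylor. In Section \ref{sec:top}, we rewrite the coefficients with the classical formula of Frobenius and comment on the chiral case.

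\section{Casimir numbers and the median of a highest weight}\label{sec:casimir}

\subsection{From highest weights to partitions}

The following facts are known \cite{Lem,LM}. We prove them to keep the paper self-contained.

\begin{proposition}\label{prop:coord}
We have $2|F|\leq E^2$ on $X$. For any $N\geq1$, the map $\Phi_N$ is a bijection from $\widehat{\U}(N)$ onto
\[
\Lambda_N=\{(\alpha,\beta,n)\in X:\ \ell(\alpha)<N/2,\ \ell(\beta)\leq N/2\},
\]
and $c_2(\lambda)=E+2F/N$, where $E$ and $F$ are evaluated at $\Phi_N(\lambda)$.
\end{proposition}

\begin{proof}
When a diagram is read row by row, its $k$-th box $(i,j)$ has $|j-i|\leq k-1$. Hence $2|K(\alpha)|\leq|\alpha|^2$, and since $|n|\leq n^2$,
\[
2|F|\leq|\alpha|^2+|\beta|^2+2n^2(|\alpha|+|\beta|)\leq E^2.
\]

The conditions defining $\Lambda_N$ mean $\ell(\alpha)\leq h-1$ and $\ell(\beta)\leq N-h$. Padding the partitions with zeros, we obtain the inverse of $\Phi_N$:
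\[
\lambda=(n+\alpha_1,\ldots,n+\alpha_{h-1},\,n,\,n-\beta_{N-h},\ldots,n-\beta_1).
\]
Build this weight one box at a time from $(n,\ldots,n)$, whose Casimir number is $n^2$. The box $(i,j)$ of $\alpha$ raises $\lambda_i$ from $n+j-1$ to $n+j$, which adds $N+2(j-i+n)$ to $Nc_2$. The box $(i,j)$ of $\beta$ lowers $\lambda_{N+1-i}$ from $n-j+1$ to $n-j$, which adds $N+2(j-i-n)$. Summing over the boxes gives $Nc_2(\lambda)=NE+2F$.
\end{proof}

\subsection{The median inequality}

\begin{lemma}[Median inequality]\label{lem:median}
For any $N\geq1$ and $\lambda\in\widehat{\U}(N)$, if $(\alpha,\beta,n)=\Phi_N(\lambda)$, then
\[
c_2(\lambda)\geq\tfrac12\big(|\alpha|+|\beta|+n^2\big).
\]
\end{lemma}

\begin{proof}
As $\sum_i(N+1-2i)\lambda_i=\sum_{i<j}(\lambda_i-\lambda_j)$ and $\lambda$ is nonincreasing,
\begin{equation}\label{eq:pairs}
Nc_2(\lambda)=\sum_{i=1}^N\lambda_i^2+\frac12\sum_{i,j=1}^N|\lambda_i-\lambda_j|.
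\end{equation}
Write $i^*=N+1-i$. The median $n=\lambda_h$ lies between $\lambda_i$ and $\lambda_{i^*}$, so that for all $i$ and $j$,
\begin{align*}
\lambda_i^2+\lambda_{i^*}^2&\geq n^2,\\
|\lambda_i-\lambda_j|+|\lambda_{i^*}-\lambda_j|&\geq|\lambda_i-\lambda_{i^*}|=|\lambda_i-n|+|\lambda_{i^*}-n|.
\end{align*}
Summing the first line over $i$, and the second over $i$ and $j$, we get
\[
\sum_i\lambda_i^2\geq\frac N2\,n^2,\qquad \sum_{i,j}|\lambda_i-\lambda_j|\geq N\sum_i|\lambda_i-n|=N(|\alpha|+|\beta|).
\]
We conclude by inserting both bounds in \eqref{eq:pairs}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{A pointwise expansion}

Let $w_N=q^{E+2F/N}\mathbf 1_{\Lambda_N}$. By Proposition \ref{prop:coord}, this is the weight $q^{c_2}$ transported to $X$, and $Z_N(q)=\sum_Xw_N$.

\begin{proposition}\label{prop:pointwise}
For all integers $N,m\geq1$, we have at every point of $X$
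\begin{equation}\label{eq:pointwise}
\left|w_N-q^E\sum_{k=0}^{m-1}\frac{1}{k!}\left(-\frac{tF}{N}\right)^k\right|\leq\left(\frac{4E}{N}\right)^mq^{E/4}.
\end{equation}
\end{proposition}

\begin{proof}
Call $R$ the left-hand side, and set $u=4E/N$ and $v=tE/8$. Since $2|F|\leq E^2$, we have $t|F|/N\leq uv$.

At a point of $\Lambda_N$, apply the Taylor--Lagrange inequality to $y\mapsto q^y=e^{-ty/2}$ between $E$ and $E+2F/N$. Both endpoints are at least $E/2$ by Lemma \ref{lem:median}, hence
\[
R\leq q^{E/2}\,\frac{(uv)^m}{m!}\leq q^{E/2}u^me^v.
\]
At a point outside $\Lambda_N$, we have $w_N=0$, and one of the two partitions has at least $N/2$ parts. Thus $E\geq N/2$ and $u\geq1$, hence
\[
R\leq q^{E}\sum_{k=0}^{m-1}\frac{(uv)^k}{k!}\leq q^{E/2}u^me^v.
\]
As $e^v=q^{-E/4}$, this proves \eqref{eq:pointwise} in both cases.
\end{proof}

\subsection{Summation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
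For any $m\geq0$ we have $(tE/16)^m/m!\leq e^{tE/16}=q^{-E/8}$, so that by \eqref{eq:euler}
\begin{equation}\label{eq:moments}
\sum_X(4E)^mq^{E/4}\leq m!\left(\frac{64}{t}\right)^mZ_\infty(q^{1/8})=:C_m<\infty.
\end{equation}
Since $2|F|\leq E^2$, the series \eqref{eq:coef} converge absolutely. Summing \eqref{eq:pointwise} over $X$ now gives
\[
\left|Z_N(q)-\sum_{k=0}^{m-1}\frac{a_k(t)}{N^k}\right|\leq\frac{C_m}{N^m},\qquad\forall N,m\geq1.
\]
The involution $(\alpha,\beta,n)\mapsto(\alpha',\beta',-n)$ of $X$ preserves $E$ and changes $F$ into $-F$, so $a_k(t)=0$ for odd $k$. Taking $m=2p+2$, we obtain \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cv}]
For $m=1$, the bounds \eqref{eq:pointwise} and \eqref{eq:moments} give $\sum_X|w_N-q^E|\leq C_1/N$. Therefore
\[
\sum_X\left|\frac{w_N}{Z_N(q)}-\frac{q^E}{Z_\infty(q)}\right|\leq\frac{|Z_\infty(q)-Z_N(q)|+\sum_X|w_N-q^E|}{Z_\infty(q)}\leq\frac{2C_1}{NZ_\infty(q)}.\qedhere
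\]
\end{proof}

\begin{remark}
The factorial in \eqref{eq:main} cannot be avoided. For even $m$, the terms of \eqref{eq:coef} are nonnegative, and the single triple $((m+1),\varnothing,0)$ shows that
\[
a_m(t)\geq\frac{t^m}{m!}\binom{m+1}{2}^mq^{m+1}\geq q\,m!\left(\frac{tq}{2}\right)^m.
\]
In particular the full series diverges, as was already shown in \cite{Lem26}. However, the order in \eqref{eq:main} may depend on $N$. If $m=2p+2\leq tN/(64e)$, the error is at most $e^{-m}Z_\infty(q^{1/8})$, which is exponentially small in $N$ for the largest such $m$.
\end{remark}

\section{Topological expansions}\label{sec:top}

No further estimate is needed in this section. The computation of the coefficients is essentially that of \cite{LM}.

\subsection{Ramified coverings of the torus}

The \emph{Hurwitz number} $H_1(d,r)$ counts the possibly disconnected coverings of degree $d$ of a torus with $r$ prescribed simple branch points, each weighted by the inverse of its number of automorphisms. Equivalently, $d!\,H_1(d,r)$ is the number of solutions in $\mathfrak S_d$ of $[\sigma_1,\sigma_2]\tau_1\cdots\tau_r=1$ in which the $\tau_i$ are transpositions. The formula of Frobenius (see \cite{Dij} or \cite[Appendix A]{LZ}) states that
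\begin{equation}\label{eq:frobenius}
H_1(d,r)=\sum_{|\alpha|=d}K(\alpha)^r,
\end{equation}
with the convention $H_1(0,r)=\mathbf 1_{\{r=0\}}$. By conjugation, this vanishes for odd $r$. For $r=2g-2$ the coverings have Euler characteristic $2-2g$, and we set
\[
\F_{1,g}(q)=\sum_{d\geq0}H_1(d,2g-2)\,q^d,\qquad D=q\frac{d}{dq}.
\]

\begin{theorem}\label{thm:top}
For any $g\geq1$, the coefficient of $N^{2-2g}$ in Theorem \ref{thm:main} is
\[
a_{2g-2}(t)=t^{2g-2}\sum\frac{(-1)^{k_2}\,D^{k_1}\F_{1,g_1}(q)\;D^{k_2}\F_{1,g_2}(q)\;D^{\frac{k_1+k_2}{2}}\theta(q)}{(2g_1-2)!\,(2g_2-2)!\,k_1!\,k_2!},
\]
the sum running over $g_1,g_2\geq1$ and $k_1,k_2\geq0$ with $(2g_1-2)+(2g_2-2)+k_1+k_2=2g-2$.
\end{theorem}

\begin{proof}
Apply the multinomial formula to $F=K(\alpha)+K(\beta)+n|\alpha|-n|\beta|$ in \eqref{eq:coef}. Each of these four terms is at most $E^2$ in absolute value, so all the series converge absolutely by \eqref{eq:moments}. We find that $a_{2g-2}(t)/t^{2g-2}$ is the sum, over $r_1+r_2+k_1+k_2=2g-2$, of
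\[
\frac{(-1)^{k_2}}{r_1!\,r_2!\,k_1!\,k_2!}\Big(\sum_\alpha K(\alpha)^{r_1}|\alpha|^{k_1}q^{|\alpha|}\Big)\Big(\sum_\beta K(\beta)^{r_2}|\beta|^{k_2}q^{|\beta|}\Big)\Big(\sum_nn^{k_1+k_2}q^{n^2}\Big).
\]
By \eqref{eq:frobenius}, the first bracket is zero if $r_1$ is odd and equals $D^{k_1}\F_{1,g_1}(q)$ if $r_1=2g_1-2$. The same holds for the second. When $r_1$ and $r_2$ are even, so is $k_1+k_2$, and the third bracket is $D^{(k_1+k_2)/2}\theta(q)$.
\end{proof}

\subsection{The chiral case}

The inequality \eqref{eq:pointwise} can be summed over any subset of $X$. This gives the chiral series of Gross and Taylor \cite{GT,GT2} (see also \cite{Nov}), in which only one partition is kept. Below, a partition is regarded as a highest weight by padding it with zeros.

\begin{corollary}\label{cor:chiral}
For any $t>0$ and $p\geq0$,
\[
\sum_{\ell(\alpha)<N/2}q^{c_2(\alpha)}=\sum_{k=0}^p\frac{t^{2k}}{(2k)!\,N^{2k}}\F_{1,k+1}(q)+O(N^{-2p-2}).
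\]
\end{corollary}

\begin{proof}
Sum \eqref{eq:pointwise} with $m=2p+2$ over the triples $(\alpha,\varnothing,0)$, and use \eqref{eq:moments} and \eqref{eq:frobenius}.
\end{proof}

\begin{remark}
The range of summation matters. In \cite[Theorem 1.4]{LM}, the same expansion is stated for the sum over $\ell(\alpha)\leq N$. That range is too large, because the column $(1,\ldots,1)$ of length $N$ has Casimir number $1$ and alone adds $q$ to the sum. The expansion of the larger sum is obtained by summing \eqref{eq:pointwise} over $\{\beta_1\leq n\}$, which is the condition $\lambda_N\geq0$. Its leading term is
\[
\frac{1}{\phi(q)}\sum_{n\geq0}\frac{q^{n^2}}{(1-q)(1-q^2)\cdots(1-q^n)}
\]
rather than $\F_{1,1}(q)=1/\phi(q)$. This has no bearing on the expansion of $Z_N(q)$.
\end{remark}

\end{document}
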